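\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[noend,linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\SReg}{\overline{\mathrm{Reg}}}
\newcommand{\MaxQ}{\mathrm{MaxQ}}
\newcommand{\AvgQ}{\mathrm{AvgQ}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Track}{\textnormal{\textsc{Track}}}
\allowdisplaybreaks

\title{The Minimax Regret of Learning to Price Two-Sided Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

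\begin{abstract}
We consider a platform that posts prices to several types of customers and servers and matches them over a bipartite compatibility graph. The demand and supply functions are unknown, and no queue may exceed a given length $q$. The best known regret over $T$ time slots is $\tilde O(T^{5/6})$. We give an algorithm with regret $O(\sqrt T+T/q)$ for every $q\ge1$. It assumes only bi-Lipschitz demand and supply functions and concave profit, and it needs neither a warm start nor an interior optimum. If marginal revenues and costs are H\"older continuous with exponent $s\in(0,1]$, the same algorithm, without knowing $s$, has regret $O(\sqrt T+T/q^{1+s})$. These bounds contain no logarithmic factors and also hold with longest-queue-first matching. We prove matching lower bounds on every graph for $q$ up to order $\sqrt T$, and for all $q$ if the platform is charged for those still waiting at the end. In particular, the optimal regret $\Theta(\sqrt T)$ requires queues of order $T^{1/2}$ in general and of order $T^{1/4}$ for smooth curves.
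\end{abstract}

\section{Introduction}

We study how much profit a two-sided platform must lose when it has to learn its market while keeping its queues short. In ride sharing, for example, the platform quotes fares to passengers and wages to drivers. Those who accept wait until they are matched with a compatible partner. The platform does not know how arrival rates respond to prices, so it has to experiment. But an experiment that unbalances the two sides makes a queue grow.

Varma, Bumpensanti, Maguluri and Wang \cite{VBMW} analyzed this system with known demand and supply functions. Yang and Ying \cite{YY} introduced the learning problem. Using zero-order gradient ascent and bisection, they obtained regret $\tilde O(T^{5/6})$ with maximum queue length $\tilde O(T^{2/3})$. Given narrow initial price intervals for a balanced set of rates, they obtained regret $\tilde O(T^{1-\gamma})$ with queue length $\tilde O(T^\gamma)$ for $\gamma\le 1/6$. The strongest result we know is due to Yang, Varma and Ying \cite{YVY}. Their randomized two-price policy reduces the \emph{average} queue length to $\tilde O(T^{\gamma/2})$, still for $\gamma\le1/6$ and with maximum queue length $O(T^\gamma)$. They also prove a lower bound for a single link under a second-moment constraint on the queue, and they identify the range of $\gamma$ as the remaining gap. This paper differs from \cite{YY,YVY} in the following ways.
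\begin{itemize}[leftmargin=*]
\item The range becomes $\gamma\le1/2$, so the best regret falls from $\tilde O(T^{5/6})$ to $O(\sqrt T)$. This is optimal up to a constant.
\item For smooth curves, the bound $T^{\gamma/2}$ holds for the \emph{maximum} queue length. We also determine the tradeoff for every degree of smoothness between Lipschitz curves and Lipschitz marginals.
\item The optimal arrival and matching rates may lie on the boundary of the feasible set, and no initial prices are supplied.
\item The lower bounds hold on every graph and constrain only first moments of the queue lengths.
\end{itemize}

Regret $\tilde O(\sqrt T)$ is known in related problems that have no two-sided queue. These include pricing with inventory constraints and smooth demand \cite{CG,MW}, pricing a single queue from a finite menu \cite{CHL}, and stochastic convex bandits \cite{AFHKR}. With a known model, the square-root relation between loss and queue length goes back at least to \cite{BG}. Two-price policies are known to lose a logarithmic factor in a single queue \cite{KR,QV}, and controls that strengthen near a boundary are used in \cite{KQ}. Our algorithm borrows three standard tools: stochastic approximation \cite{RM}, Birkhoff--von Neumann scheduling \cite{CCH}, and elimination with confidence levels tuned to the horizon \cite{AO}. Its main new components are a pricing rule that learns and controls the queues at any target rates, and an elimination scheme for separable concave functions that loses no logarithm in $T$.

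\section{Model}\label{sec:model}

We use the model of \cite{YY}. There is a set $\mathcal I$ of $I$ customer types, a set $\mathcal J$ of $J$ server types, and a set $\mathcal E\subseteq\mathcal I\times\mathcal J$ of compatible links. Put $\cV=\mathcal I\cup\mathcal J$ and $d=I+J$. We assume that every type lies on a link, since an isolated type can be priced out. Let $Q_v(t)$ be the number of waiting agents of type $v$ at the start of slot $t$, with $Q_v(1)=0$.

In slot $t$ the platform posts one price per type, based on the history and its own randomness. Given the prices, the arrivals $A_v(t)$ are independent Bernoulli variables with means $\lambda_v(t)$. The price of customer type $i$ equals $F_i(\lambda_i(t))$, and that of server type $j$ equals $G_j(\lambda_j(t))$. Customers pay, and servers are paid, on arrival. The platform then removes any compatible pairs it chooses. We fix the unit of money so that all prices lie in $[0,1]$. The graph, the price ranges and the horizon $T$ are known. The functions $F_i$ and $G_j$ are not.

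\begin{assumption}\label{as:1}
Each $F_i$ is a decreasing bijection, and each $G_j$ an increasing bijection, from $[0,1]$ onto the price range $[p_{v,\min},p_{v,\max}]$ of its type $v$. These functions and their inverses are Lipschitz, with known bounds on the constants.
\end{assumption}

Let $r_i(\lambda)=\lambda F_i(\lambda)$ for a customer type and $r_j(\lambda)=-\lambda G_j(\lambda)$ for a server type.

\begin{assumption}\label{as:2}
Each $r_v$ is concave.
\end{assumption}

These are the first two assumptions of \cite{YY}, and we use none of the other three. The next condition measures any additional smoothness that the instance happens to have.

\begin{assumption}[smoothness of order $s$]\label{as:3}
Either $s=0$, in which case nothing is assumed, or $s\in(0,1]$ and $|r_v'(\lambda)-r_v'(\lambda')|\le H|\lambda-\lambda'|^s$ for all $v,\lambda,\lambda'$.
\end{assumption}

For a flow $x\in\mathbb R^{\mathcal E}$ let $\rho_v(x)=\sum_{e\ni v}x_e$. The fluid benchmark is
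\[
f^*=\max_{x\in\cX}f(x),\qquad f(x)=\sum_{v}r_v(\rho_v(x)),\qquad \cX=\{x\ge0:\rho_v(x)\le1\text{ for all }v\}.
\]
The regret, written $\E[R(T)]$ in \cite{YY}, is
\[
\Reg(T)=\E\sum_{t=1}^T\Bigl(f^*-\sum_v r_v(\lambda_v(t))\Bigr).
\]
Congestion is measured by
\[
\MaxQ(T)=\max_{t\le T+1}\max_vQ_v(t),\qquad \AvgQ(T)=\frac1T\sum_{t=1}^T\sum_v\E Q_v(t).
\]
When long queues are allowed, $\Reg(T)$ can be negative, because the platform can collect fares from customers it never serves. We therefore also use the \emph{settled regret}
\[
\SReg(T)=\Reg(T)+\sum_v\E Q_v(T+1),
\]
which charges one unit for each agent left waiting. If $\MaxQ(T)\le q$, the two regrets differ by at most $dq$.

\subsection{Notation}
Set $\sigma_v=1$ for customers and $\sigma_v=-1$ for servers. We describe a price by a \emph{control} $a\in[0,1]$. The price $P_v(a)$ is $(1-a)p_{v,\max}+ap_{v,\min}$ for a customer and $(1-a)p_{v,\min}+ap_{v,\max}$ for a server. Let $D_v(a)$ be the resulting arrival rate. Then $D_v(0)=0$ and $D_v(1)=1$. By Assumption~\ref{as:1} there is a known integer $\kappa\ge1$ such that
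\begin{equation}\label{eq:bilip}
\kappa^{-1}(a'-a)\le D_v(a')-D_v(a)\le\kappa(a'-a)\qquad(0\le a\le a'\le1).
\end{equation}
The function $r_v(\lambda)=\sigma_v\lambda P_v(D_v^{-1}(\lambda))$ is $2\kappa$-Lipschitz, and the regret of any one slot is at most $d$. For each $\rho\in[0,1]$ there is a slope $c$ with $|c|\le2\kappa$ and
\begin{equation}\label{eq:taylor}
r_v(\rho)-r_v(\lambda)\le c(\rho-\lambda)+H|\lambda-\rho|^{1+s}\qquad\text{for all }\lambda\in[0,1].
\end{equation}
For $s>0$ take $c=r_v'(\rho)$. For $s=0$ take $c=0$ and $H=2\kappa$. We put $K=64\kappa^3$. The letter $C$ denotes constants that depend only on $\kappa$ and $H$. The notation $O(\cdot)$ and $\Theta(\cdot)$ may also hide dependence on $d$, and $\tilde O(\cdot)$ hides logarithms of $T$ as well.

\section{Summary of Our Main Results}

For every cap $q\ge1$, our algorithm guarantees
\[
\MaxQ(T)\le q,\qquad \Reg(T)\le\SReg(T)=O\Bigl(\sqrt T+\frac{T}{q^{1+s}}\Bigr).
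\]
No policy has settled regret of smaller order, even if only its average queue length is constrained. The first term is the cost of learning. The second is the cost of short queues, and it is incurred even when the curves are known.

Table~\ref{tab} compares these bounds with earlier ones. The row for \cite{YVY} should be compared with our case $s=1$: by Theorem~\ref{th:lower}(a), that tradeoff cannot hold without some smoothness.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
 & Regret & Average queue & Maximum queue & Range\\
\midrule
\cite{YY}, no warm start & $\tilde O(T^{1-\gamma})$ & $\tilde O(T^{\min\{4\gamma,1/2\}})$ & $\tilde O(T^{4\gamma})$ & $\gamma\le1/6$\\
\cite{YY}, warm start & $\tilde O(T^{1-\gamma})$ & $\tilde O(T^{\gamma})$ & $\tilde O(T^{\gamma})$ & $\gamma\le1/6$\\
\cite{YVY} & $\tilde O(T^{1-\gamma})$ & $\tilde O(T^{\gamma/2})$ & $O(T^{\gamma})$ & $\gamma\le1/6$\\
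This paper, $s=0$ & $O(T^{1-\gamma})$ & $O(T^{\gamma})$ & $O(T^{\gamma})$ & $\gamma\le1/2$\\
This paper, $s=1$ & $O(T^{1-\gamma})$ & $O(T^{\gamma/2})$ & $O(T^{\gamma/2})$ & $\gamma\le1/2$\\
\bottomrule
\end{tabular}
\caption{Regret versus queue length.}\label{tab}
\end{table}

\section{Algorithm}

An outer loop selects target flows $x\in\cX$. An inner routine $\Track(x,n)$ operates the system near the flow $x$ for $n$ \emph{regular} slots and estimates each $r_v(\rho_v(x))$. If $q<2K$, we simply post control $0$ to every type in every slot. For the rest of this section assume $q\ge2K$.

\subsection{Matching Algorithm}

Since the graph is bipartite, $\cX$ is the convex hull of the incidence vectors of its matchings \cite[Chapter 18]{Sch}. So for each $x\in\cX$ there is a distribution $\pi_x$ on matchings that contains link $e$ with probability $x_e$. In a regular slot we draw $M\sim\pi_x$, independently of the arrivals, and remove one pair on each link of $M$. Queue $v$ then loses one agent with probability $\rho_v(x)$, whatever the other queues contain.

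For this to be feasible, every queue must be nonempty. We keep each queue in $\{0,\dots,B\}$ for a buffer size $B\le q$. Before each regular slot we move every queue off the two endpoints, using one \emph{repair} slot for each such queue:
\begin{itemize}[leftmargin=*]
\item If $Q_v=0$, post control $1$ to $v$ and $0$ to all other types. One agent of type $v$ arrives and waits.
\item If $Q_v=B$, post control $1$ to a neighbor $w$ of $v$ and $0$ to all other types. Match the arriving agent with a waiting agent of type $v$.
\end{itemize}
A repair of $v$ changes no other queue length. This rule lets compatible agents wait at the same time. Theorem~\ref{th:lqf} shows that this can be avoided.

\subsection{Pricing Algorithm}

The inner routine is Algorithm~\ref{alg:track}. Each type keeps a control $a_v$, which is meant to converge to $D_v^{-1}(\rho_v(x))$. A fair coin decides whether a regular slot is used for learning or for steering. In a learning slot, $a_v$ is posted and then updated. In a steering slot, $a_v$ is perturbed so as to push the queue toward $B/2$, with strength
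\begin{equation}\label{eq:g}
g(y)=\begin{cases}K/b(y),&y\le B/2,\\-K/b(y),&y>B/2,\end{cases}\qquad b(y)=K+\min\{y,B-y\}.
\end{equation}
Since $|g|\le1$, the perturbed control $a+g(y)a(1-a)$ lies in $[0,1]$.

\begin{algorithm}[ht]
\caption{$\Track(x,n)$}\label{alg:track}
Set $B=\min\{q,\,2K+\lceil\sqrt{\min\{n,T\}}\,\rceil\}$, and set $\rho_v=\rho_v(x)$ and $a_v=1/2$ for all $v$\;
\For{$\ell=1,\dots,n$}{
Repair, one slot at a time, every queue with $Q_v\in\{0,B\}$\;
Begin a regular slot and draw independent fair bits $\xi_v$\;
To each $v$ post control $a_v$ if $\xi_v=1$, and $a_v+g(Q_v)a_v(1-a_v)$ if $\xi_v=0$\;
Observe the arrivals $A_v$, draw $M\sim\pi_x$, and match one pair on each link of $M$\;
For each $v$ replace $a_v$ by the projection of $a_v+\dfrac{2\kappa}{\ell+\kappa^2}\,\xi_v(\rho_v-A_v)$ onto $[0,1]$\;
}
\Return the estimates $\sigma_v\rho_vP_v(a_v)$, $v\in\cV$\;
\end{algorithm}

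The outer loop is Algorithm~\ref{alg:outer}. Its phases are numbered \emph{backward}, $k=m,\dots,1$, where $m=\max\{0,\lfloor\log_2(\sqrt T/d^2)\rfloor\}$. The parameters are
\begin{equation}\label{eq:par}
\epsilon_k=d\,2^{k-m},\quad \beta=\frac1{24d},\quad \tau_k=\frac{4^{-k}}{4d},\quad \Lambda_k=\ln\frac1{2\tau_k},\quad n_k=\Bigl\lceil\frac{8\kappa^2\Lambda_k}{(\beta\epsilon_k)^2}\Bigr\rceil .
\end{equation}
The grid $\cZ_k\subset[\tau_k,1-\tau_k]$ consists of the numbers $\min\{\tau_k(1+\beta)^i,1/2\}$ for integers $i\ge0$, together with their reflections about $1/2$.

\begin{algorithm}[ht]
\caption{Pricing by elimination (halted after slot $T$)}\label{alg:outer}
Set $\cX_m=\cX$\;
\For{$k=m,\dots,1$}{
\For{$v\in\cV$}{
Let $x^{v,0}$ minimize and $x^{v,1}$ maximize $\rho_v$ over $\cX_k$\;
Write $x^{v,z}=(1-z)x^{v,0}+zx^{v,1}$ and $\rho_v^z=\rho_v(x^{v,z})$ for $z\in[0,1]$\;
For each $z\in\cZ_k$ call $\Track(x^{v,z},n_k)$, and let $\hat r_{v,z}$ be its estimate for type $v$\;
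Let $\hat r_v$ be the least concave function on $[\rho_v^{\tau_k},\rho_v^{1-\tau_k}]$ with $\hat r_v(\rho_v^z)\ge\hat r_{v,z}$ for all $z\in\cZ_k$\;
}
Set $\cY_k=\{x\in\cX_k:\rho_v^{\tau_k}\le\rho_v(x)\le\rho_v^{1-\tau_k}\text{ for all }v\}$ and $\hat f(x)=\sum_v\hat r_v(\rho_v(x))$\;
Set $\cX_{k-1}=\{x\in\cY_k:\hat f(x)\ge\max_{\cY_k}\hat f-\epsilon_k/8\}$\;
}
Call $\Track(x,T)$ for any $x\in\cX_0$\;
\end{algorithm}

Each $\hat r_v$ is piecewise linear and concave, so every optimization in Algorithm~\ref{alg:outer} is a linear program. Neither algorithm uses $s$ or $H$.

\section{Main Results}

\begin{theorem}\label{th:upper}
Let Assumptions~\ref{as:1}--\ref{as:3} hold with $s\in[0,1]$. For all integers $T\ge1$ and $q\ge1$, the algorithm of Section~4 satisfies $\MaxQ(T)\le q$ with probability one, and
\[
\Reg(T)\le\SReg(T)\le C\Bigl(d^3\sqrt T+\frac{d^2\,T}{q^{1+s}}\Bigr).
\]
\end{theorem}

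Taking $q=\lceil T^{\gamma/(1+s)}\rceil$ gives the tradeoffs in Table~\ref{tab}.

\begin{corollary}\label{cor:trade}
For every $\gamma\in[0,1/2]$, regret $O(T^{1-\gamma})$ is achievable with maximum queue length $\lceil T^{\gamma/(1+s)}\rceil$. In particular, under Assumptions~\ref{as:1} and~\ref{as:2} alone, regret $O(T^{1-\gamma})$ is achievable with maximum queue length $\lceil T^\gamma\rceil$.
\end{corollary}

The papers \cite{YY,YVY} use \emph{longest-queue-first} (LQF) matching. This rule processes the arrivals of a slot one at a time. Each arrival is matched with an agent from a longest compatible queue, and it waits only if all compatible queues are empty. Our prices can be combined with this rule.

\begin{theorem}\label{th:lqf}
Let Assumptions~\ref{as:1}--\ref{as:3} hold. Run the algorithm of Section~4 with cap $\lfloor q/(7d^2)\rfloor$ on virtual queues fed by the real arrivals, post its prices, and match the real agents by LQF. Then the real queues satisfy $\MaxQ(T)\le q$ with probability one, and
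\[
\SReg(T)\le C\Bigl(d^3\sqrt T+\frac{d^6\,T}{q^{1+s}}\Bigr).
\]
\end{theorem}

Both terms in these bounds are necessary.

\begin{theorem}\label{th:lower}
There is an absolute constant $c_0>0$ such that the following holds for every graph, every $s\in[0,1]$ and every $T\ge1$. All instances below satisfy Assumptions~\ref{as:1}--\ref{as:3} with $\kappa=17$ and, if $s>0$, with $H=1$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item There is an instance on which, for every $q\ge1$, every policy with $\AvgQ(T)\le q$ has $\SReg(T)\ge c_0T/q^{1+s}$. This holds even if the policy knows the instance.
\item There are two instances, with the same price ranges and with smooth, strongly concave $r_v$, such that every policy has $\SReg(T)\ge c_0\sqrt T$ on at least one of them.
\end{enumerate}
On a single link, the optimal rates of these instances lie strictly between $0$ and $1$.
\end{theorem}

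\begin{corollary}\label{cor:minimax}
Fix a graph, $s\in[0,1]$, $\kappa\ge17$ and $H\ge1$, and consider all instances satisfying Assumptions~\ref{as:1}--\ref{as:3}. Among policies with $\MaxQ(T)\le q$, the minimax settled regret is
\[
\Theta\bigl(\sqrt T+T/q^{1+s}\bigr),\qquad\text{uniformly in }T,q\ge1.
\]
The same holds among policies with $\AvgQ(T)\le q$. Under the constraint $\MaxQ(T)\le q$, it also holds for $\Reg(T)$ whenever $q\le c_0\sqrt T/(4d)$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{th:upper} and~\ref{th:lower}, using that $\MaxQ(T)\le q$ implies $\AvgQ(T)\le dq$. For the upper bound under the average constraint, run the algorithm with cap $\lfloor q/d\rfloor$. For the last claim, the worst-case settled regret is at least $\frac{c_0}2(\sqrt T+T/(dq)^{1+s})$, and $\Reg(T)\ge\SReg(T)-dq$.
\end{proof}

\section{Proof Roadmap}

Theorem~\ref{th:upper} is proved in Appendix~\ref{app:upper} from three lemmas. Lemma~\ref{lem:rm} shows that a call $\Track(x,n)$ estimates each $r_v(\rho_v(x))$ to within $O(n^{-1/2})$. Lemma~\ref{lem:track} shows that the call costs only $O(\sqrt n+n/q^{1+s})$ more than running the fluid flow $x$ exactly. Lemma~\ref{lem:elim} shows that each successful phase halves the worst suboptimality of the surviving flows. Phase $k$ then contributes $O(k^22^{-k}\sqrt T)$ to the cost of learning, and these contributions sum to $O(\sqrt T)$.

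Theorem~\ref{th:lqf} follows from a deterministic comparison between LQF and an arbitrary matching rule (Appendix~\ref{app:lqf}). For Theorem~\ref{th:lower}, we write the regret as a sum of nonnegative gaps plus a multiple of the final imbalance between the two sides. A drift argument gives part (a), and a testing argument gives part (b). Both are in Appendix~\ref{app:lower}.

\section{Challenges in the Proof}

The first difficulty is the cost of evaluating $f$. Estimating a value to accuracy $\epsilon$ takes about $\epsilon^{-2}$ slots, and a finite-difference gradient amplifies the remaining error. We never estimate a gradient. Because $f$ is a sum of concave functions of one variable, each summand is nearly affine on any set of nearly optimal flows. A small grid then approximates it uniformly, and all the flows we test are nearly optimal themselves.

The second difficulty is a target rate near $0$ or $1$, where there is little room to perturb the price. The noise in the queue is small there too. The factor $a(1-a)$ in the steering rule makes the restoring drift proportional to the variance, so a single drift inequality covers every target. Repairs take place between regular slots, so congestion never deprives the learner of samples.

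The third difficulty is to avoid logarithms. The steering strength grows like the inverse distance to the boundary, which avoids the logarithmic loss of a two-price rule. In the outer loop, the sets $\cX_k$ are nested. An error in phase $k$ therefore costs at most $\epsilon_k$ per slot, and a failure probability of $4^{-k}$ suffices. The same scale determines how much of $\cX_k$ we may trim, so the size of $\cZ_k$ depends on $k$ but not on $T$.

\section{Conclusions}

We determined the minimax tradeoff between regret and queue length for two-sided queues with unknown demand and supply, up to constants independent of $T$ and $q$. The rate is $\sqrt T+T/q^{1+s}$, and one algorithm attains it for every smoothness order $s\in[0,1]$. The dependence on the number of types is polynomial, but we have not shown that it is optimal. The algorithm also uses the horizon and a bound on the Lipschitz constants, as does that of \cite{YY}.

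\appendix

\section{Proof of Theorem~\ref{th:upper}}\label{app:upper}

If $q<2K$, the queues stay empty and $\SReg(T)\le dT\le4K^2dT/q^{1+s}$. So assume $q\ge2K$. For the analysis we let Algorithm~\ref{alg:outer} run to completion, which takes at least $T$ slots, and we count regret only up to slot $T$. In this way every estimate and every set $\cX_k$ is defined.

\subsection{Preliminary Lemmas}

In the first two lemmas, probabilities are conditional on the history at the start of a call $\Track(x,n)$. Let $a_{v,\ell}$ be the value of $a_v$ before the $\ell$th regular slot of the call, and let $a_{v,n+1}$ be its final value.

\begin{lemma}\label{lem:rm}
For each type $v$,
\[
\sum_{\ell=1}^n\E|D_v(a_{v,\ell})-\rho_v|\le2\kappa^2\sqrt n .
\]
For each $\eta>0$, the returned estimate differs from $r_v(\rho_v)$ by more than $\eta$ with probability at most $2\exp(-n\eta^2/(2\kappa^2))$.
\end{lemma}

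\begin{lemma}\label{lem:track}
Suppose that all queues lie in $\{0,\dots,B\}$ at the start of the call. Then they remain in this set. Let $N$ be the number of regular slots of the call that occur by time $T$. The expected regret of all slots of the call that occur by time $T$, including repairs, is at most
\[
(f^*-f(x))\,\E N+Cd^2\Bigl(\sqrt n+\frac{\E N}{q^{1+s}}\Bigr).
\]
\end{lemma}

Call phase $k$ \emph{successful} if $|\hat r_{v,z}-r_v(\rho_v^z)|\le\beta\epsilon_k$ for all $v\in\cV$ and $z\in\cZ_k$. Call $\cX_k$ \emph{good} if
\begin{equation}\label{eq:good}
\min_{\cX_k}f\ge f^*-\epsilon_k\qquad\text{and}\qquad\max_{\cX_k}f\ge f^*-2^{-k-1}\epsilon_0 .
\end{equation}
The set $\cX_m=\cX$ is good, since $\epsilon_m=d$.

\begin{lemma}\label{lem:elim}
The sets $\cX_m\supseteq\dots\supseteq\cX_0$ are always nonempty, compact and convex. If $k\ge1$, $\cX_k$ is good and phase $k$ is successful, then $\cX_{k-1}$ is good.
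\end{lemma}

The three lemmas are proved in Appendices~\ref{app:rm}--\ref{app:elim}.

\subsection{Bounding the Queue Length}

We have $\Lambda_k=\ln(2d4^k)$, so $\Lambda_k\le4\Lambda_{k-1}$ and $n_k\le n_{k-1}$ for $k\ge2$. The last call has $n=T$. Hence $\min\{n,T\}$, and with it $B$, never decreases from one call to the next. The queues start empty, so by induction the hypothesis of Lemma~\ref{lem:track} holds for every call. Therefore
\begin{equation}\label{eq:maxq}
\MaxQ(T)\le\min\{q,\,2K+\lceil\sqrt T\rceil\}.
\end{equation}
In particular $\SReg(T)\le\Reg(T)+Cd\sqrt T$.

\subsection{Bounding the Probability of Failure}

Since $\ln(1+\beta)\ge\beta/2$, at most $48d\Lambda_k+1$ integers $i\ge0$ satisfy $\tau_k(1+\beta)^i<1/2$. Thus $|\cZ_k|\le97d\Lambda_k$, and phase $k$ makes at most $97d^2\Lambda_k$ calls. By Lemma~\ref{lem:rm} and the choice of $n_k$, phase $k$ fails with probability at most $194d^2\Lambda_ke^{-4\Lambda_k}$. Now $e^{\Lambda_k}\ge8d\ge16$, so $d^2e^{-2\Lambda_k}\le1/64$ and $\Lambda_ke^{-\Lambda_k}\le1/5$. It follows that
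\begin{equation}\label{eq:fail}
\Prob(\text{phase $k$ fails})\le e^{-\Lambda_k}\le4^{-k}.
\end{equation}

\subsection{Bounding the Regret}

Let $k^*$ be the largest index of a failed phase, with $k^*=0$ if no phase fails. By Lemma~\ref{lem:elim}, $\cX_k$ is good for all $k\ge k^*$. So every target used in a phase $k>k^*$ has $f^*-f(x)\le\epsilon_k$. Every remaining target lies in $\cX_{k^*}$ and has $f^*-f(x)\le\epsilon_{k^*}$. By \eqref{eq:fail},
\[
\E\epsilon_{k^*}\le\epsilon_0+\sum_{k\ge1}4^{-k}2^k\epsilon_0=2\epsilon_0 .
\]
Sum Lemma~\ref{lem:track} over all calls. The numbers $N$ add up to at most $T$, so
\begin{equation}\label{eq:sum}
\Reg(T)\le2\epsilon_0T+\sum_{k=1}^m97d^2\Lambda_k\bigl(n_k\epsilon_k+Cd^2\sqrt{n_k}\bigr)+Cd^2\sqrt T+\frac{Cd^2T}{q^{1+s}} .
\end{equation}
The definition of $m$ gives $\epsilon_0\le2d^3/\sqrt T$, and also $\epsilon_0\ge d^3/\sqrt T$ when $m\ge1$. Moreover $n_k\le Cd^2\Lambda_k/\epsilon_k^2$ and $1\le\Lambda_k^2\le Ck^2d$. The $k$th summand in \eqref{eq:sum} is therefore at most
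\[
\frac{Cd^5\Lambda_k^2}{\epsilon_k}\le\frac{Cd^6k^22^{-k}}{\epsilon_0}\le Cd^3k^22^{-k}\sqrt T .
\]
Since $\sum_kk^22^{-k}<\infty$, Theorem~\ref{th:upper} follows. \qed

\section{Proof of Theorem~\ref{th:lqf}}\label{app:lqf}

The following lemma is deterministic. Its proof tracks the sum of the $n$ longest queues, as in the analysis of greedy rules for cup games \cite{DS}.

\begin{lemma}\label{lem:lqf}
Fix an arrival sequence with at most one arrival per type in each slot. If some matching rule has $\MaxQ(T)\le q_0$, where $q_0\ge1$, then LQF has $\MaxQ(T)\le7d^2q_0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the customer queues. For $S\subseteq\mathcal I$, let $\partial S$ be the set of server types adjacent to $S$.

Consider an interval of whole slots under the given rule. Each customer who arrives to $S$ either is still waiting at the end or is matched with a server from $\partial S$. That server either was waiting at the start or arrived during the interval. So the arrivals to $S$ exceed those to $\partial S$ by at most $dq_0$. Now list all arrivals in the order in which LQF processes them. A run of consecutive arrivals consists of whole slots and at most two partial slots. Hence in every such run the excess is at most $\Delta=d(q_0+2)$.

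Observe the LQF queues initially and after each arrival is processed, and add a dummy customer queue that is always empty. Write $Q_S=\sum_{i\in S}Q_i$. For $0\le n\le I+1$, let $\Psi_n$ be the largest value of $Q_S$ over all these moments and all sets $S$ of $n$ customer queues. Then $\Psi_0=0$ and $\Psi_{I+1}=\Psi_I$.

Fix $1\le n\le I$. Choose a moment and a set $S\subseteq\mathcal I$ that attain $\Psi_n$. Say that $S$ \emph{dominates} when each queue in $S$ is strictly longer than every customer queue outside $S$, including the dummy. Consider the last moment, no later than the chosen one, at which $S$ does not dominate. Such a moment exists because all queues start empty. Let $Q^0$ be the queue lengths at that moment.

The next arrival raises $Q_S$ by at most one. From then until the chosen moment $S$ dominates, so LQF matches every server arriving to $\partial S$ with a customer in $S$. Therefore $\Psi_n\le Q^0_S+1+\Delta$. There are also $i\in S$ and $i'\notin S$ with $Q_i^0\le Q^0_{i'}$, which gives
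\[
2Q_S^0\le Q^0_{S\setminus\{i\}}+Q^0_{S\cup\{i'\}}\le\Psi_{n-1}+\Psi_{n+1}.
\]
Together these inequalities give $\Psi_n-\Psi_{n-1}\le\Psi_{n+1}-\Psi_n+2(\Delta+1)$. Summing over $n=1,\dots,I$ yields $\Psi_1\le2I(\Delta+1)\le7d^2q_0$.
\end{proof}

Put $q'=\lfloor q/(7d^2)\rfloor$. If $q'<2K$, nobody arrives, and $\SReg(T)\le dT\le Cd^5T/q^{1+s}$. Otherwise $q'\ge q/(14d^2)$. The prices and arrivals have the same law as in Theorem~\ref{th:upper} with cap $q'$, so $\Reg(T)$ obeys the stated bound. The virtual queues are those of a valid matching rule for the real arrivals. By \eqref{eq:maxq} and Lemma~\ref{lem:lqf}, every real queue is at most $7d^2\min\{q',2K+\lceil\sqrt T\rceil\}$. This is at most $q$, and it bounds the terminal charge by $Cd^3\sqrt T$. \qed

\section{Proof of Theorem~\ref{th:lower}}\label{app:lower}

\subsection{The Instances}

Fix a link $(i_0,j_0)$. For a decreasing function $\psi:[0,1]\to[0,3]$, set
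\[
F_{i_0}=\frac{3+\psi}6,\qquad G_{j_0}=\frac{3-\psi}6,\qquad F_i(\lambda)=\frac{2-\lambda}6\quad(i\ne i_0),\qquad G_j(\lambda)=\frac{4+\lambda}6\quad(j\ne j_0).
\]
Then $r_v(\lambda)=\sigma_v\lambda/2+h_v(\lambda)/6$. Here $h_v(\lambda)=h(\lambda):=\lambda\psi(\lambda)$ for $v\in\{i_0,j_0\}$, and $h_v(\lambda)=-\lambda-\lambda^2$ for the other types.

Every flow satisfies $\sum_v\sigma_v\rho_v(x)=0$. A flow on the link $(i_0,j_0)$ alone maximizes all the $h_v$ at once, so $f^*=\frac16\sum_v\max h_v$. Define
\[
Z(t)=\sum_v\sigma_vQ_v(t),\qquad \Gamma=\E\sum_{t=1}^T\sum_v\bigl(\max h_v-h_v(\lambda_v(t))\bigr).
\]
Matching does not change $Z$, so $Z(t+1)-Z(t)=\sum_v\sigma_vA_v(t)$. Hence $\Reg(T)=\Gamma/6-\E Z(T+1)/2$. Since $|Z|\le\sum_vQ_v$,
\begin{equation}\label{eq:gamma}
\SReg(T)\ge\tfrac16\bigl(\Gamma+\E|Z(T+1)|\bigr).
\end{equation}

\subsection{The Cost of Short Queues}

For part (a) take
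\[
\psi(\lambda)=1-\lambda+\frac{w(\lambda)}\lambda,\qquad w(\lambda)=2^{-1-s}-|\lambda-\tfrac12|^{1+s},
\]
with $\psi$ extended to $0$ by continuity.

We first check the assumptions. The function $w$ is concave, vanishes at $0$ and $1$, and is $2$-Lipschitz. So $w(\lambda)/\lambda$ is nonincreasing, with values in $[0,2]$. On $[0,1/4]$ it equals $\int_0^1w'(z\lambda)\,dz$, which is $4$-Lipschitz because $|w''|\le8$ there. On $[1/4,1]$ its derivative is $(w'-w/\lambda)/\lambda$, which is at most $16$ in absolute value. Hence $-17\le\psi'\le-1$ almost everywhere and $1\le\psi(0)-\psi(1)\le3$. This gives \eqref{eq:bilip} with $\kappa=17$. The function $h(\lambda)=\lambda(1-\lambda)+w(\lambda)$ is concave and is maximized at $1/2$. For $s>0$ its derivative is $s$-H\"older with constant $6$, so $H=1$ suffices.

Let $\rho_v^*=1/2$ for $v\in\{i_0,j_0\}$ and $\rho_v^*=0$ otherwise, and put $U_t=\sum_v|\lambda_v(t)-\rho_v^*|$. For $\alpha\in(0,1]$ and real $u$ we have $|u|^{1+s}\ge\alpha^s(|u|-\alpha)$. Apply this to $i_0$ and $j_0$, and use $-h_v(\lambda)\ge\alpha^s\lambda$ for the other types. We obtain
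\begin{equation}\label{eq:gap}
\Gamma\ge\alpha^s\Bigl(\sum_{t=1}^T\E U_t-2\alpha T\Bigr).
\end{equation}

Next we show that short queues force $U_t$ to be large on average. Let $L=\lceil2q\rceil\le3q$. Define $\Phi(z)=z^2/(2L)$ for $|z|\le L$, and $\Phi(z)=|z|-L/2$ otherwise. This function is convex, with $|\Phi'|\le1$ and $0\le\Phi(z)\le|z|$. For integers $z$ and $\zeta$,
\[
\Phi(z+\zeta)-\Phi(z)\ge\Phi'(z)\zeta+\frac1{2L}\ind\{|z|<L,\ \zeta\ne0\}.
\]
Condition on the past and on the prices in slot $t$, and let $\zeta=Z(t+1)-Z(t)$. Then $|\E\zeta|\le U_t$. Given the other arrivals, at most one value of $A_{i_0}(t)$ makes $\zeta$ zero. Thus $\Prob(\zeta\ne0)\ge\frac12-U_t$. Taking expectations,
\[
\E\Phi(Z(t+1))-\E\Phi(Z(t))\ge\frac{\Prob(|Z(t)|<L)}{4L}-2\E U_t .
\]
By Markov's inequality and $\AvgQ(T)\le q$, we have $\sum_{t\le T}\Prob(|Z(t)|<L)\ge T/2$. Summing over $t$ gives
\[
\E|Z(T+1)|+2\sum_{t=1}^T\E U_t\ge\frac T{8L}.
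\]
Combine this with \eqref{eq:gap} for $\alpha=1/(64L)$:
\[
\Gamma+\E|Z(T+1)|\ge\alpha^sT\Bigl(\frac1{16L}-2\alpha\Bigr)=2\alpha^{1+s}T\ge\frac{2T}{(192q)^{1+s}} .
\]
Part (a) now follows from \eqref{eq:gamma}.

\subsection{The Cost of Learning}

For part (b) we adapt the uninformative-price argument of \cite{BR}. Let $\theta=T^{-1/4}/8$. The two instances are given by
\[
\psi_0(\lambda)=1-\lambda,\qquad\psi_\theta(\lambda)=1-\lambda+\theta\lambda(1-\lambda)(2\lambda-1).
\]
We use the subscripts $0$ and $\theta$ for the corresponding functions $h$, laws $\Prob$ and gaps $\Gamma$. Both functions $\psi$ map $[0,1]$ onto itself, with slopes in $[-9/8,-15/16]$. Both functions $h$ satisfy $-3\le h''\le-1$. So all the assumptions hold, for every $s$.

We have $\max h_0-h_0(\lambda)=(\lambda-\frac12)^2$. Since $h_\theta'(1/2)=\theta/4$ and $h_\theta'(1)<0$, the maximizer $\lambda_\theta$ of $h_\theta$ lies in $[\frac12+\frac\theta{12},1)$. Also $\max h_\theta-h_\theta(\lambda)\ge\frac12(\lambda-\lambda_\theta)^2$.

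Suppose a price for $i_0$ or $j_0$ produces rate $\lambda$ in instance $0$ and rate $\lambda'$ in instance $\theta$. Then $\lambda'-\lambda=\theta\lambda'(1-\lambda')(2\lambda'-1)$, and so $|\lambda-\frac12|\ge\frac{15}{16}|\lambda'-\frac12|$. If $\lambda'\in\{0,1\}$, the two rates agree. Otherwise the Kullback--Leibler divergence between the two Bernoulli laws is at most
\[
\frac{(\lambda-\lambda')^2}{\lambda'(1-\lambda')}\le\theta^2(\lambda'-\tfrac12)^2\le2\theta^2(\lambda-\tfrac12)^2 .
\]
The other types behave identically in the two instances. By the chain rule, the laws of the whole history satisfy $\mathrm{KL}(\Prob_0\|\Prob_\theta)\le2\theta^2\Gamma_0$.

Let $\mathcal A$ be the event that, in at least $T/2$ slots, the price posted to $i_0$ has $\lambda'\ge\frac12+\frac\theta{24}$. In instance $0$, each such slot has gap at least $(\frac{15}{16}\cdot\frac\theta{24})^2\ge\theta^2/1152$. In instance $\theta$, each other slot has gap at least $\frac12(\theta/24)^2=\theta^2/1152$. The Bretagnolle--Huber inequality \cite[Theorem 14.2]{LS} states that $\Prob_0(\mathcal A)+\Prob_\theta(\mathcal A^c)\ge\frac12e^{-\mathrm{KL}(\Prob_0\|\Prob_\theta)}$. Hence
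\[
\Gamma_0+\Gamma_\theta\ge\frac{T\theta^2}{4608}\,e^{-2\theta^2\Gamma_0}.
\]
Either $\Gamma_0\ge\sqrt T$, or the right side is at least $e^{-1/32}\sqrt T/(64\cdot4608)$. In both cases \eqref{eq:gamma} gives part (b). \qed

\section{Proof of Lemma~\ref{lem:rm}}\label{app:rm}

Drop the index $v$ and put $\delta_\ell=a_\ell-D^{-1}(\rho)$. Condition on the history before the $\ell$th regular slot. By \eqref{eq:bilip},
\[
\E[\xi(\rho-A)]=\tfrac12(\rho-D(a_\ell))=-\gamma_\ell\delta_\ell\qquad\text{for some }\gamma_\ell\in\bigl[\tfrac1{2\kappa},\tfrac\kappa2\bigr].
\]
The centered variable $X_\ell=\xi(\rho-A)+\gamma_\ell\delta_\ell$ takes values in an interval of length one.

Let $Y_\ell=(\ell-1+\kappa^2)\delta_\ell$. Projection onto $[0,1]$ does not increase the distance to $D^{-1}(\rho)$, so
\[
|Y_{\ell+1}|\le\bigl|(\ell+\kappa^2-2\kappa\gamma_\ell)\delta_\ell+2\kappa X_\ell\bigr| .
\]
The coefficient of $\delta_\ell$ lies in $[0,\ell-1+\kappa^2]$. Hoeffding's lemma therefore gives, for every real $\theta$,
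\[
\E\cosh(\theta Y_{\ell+1})\le e^{\theta^2\kappa^2/2}\,\E\cosh(\theta Y_\ell).
\]
Since $|Y_1|\le\kappa^2$, we have $\cosh(\theta Y_1)\le e^{\theta^2\kappa^4/2}$. By induction, $\E\cosh(\theta Y_\ell)\le\exp(\theta^2\kappa^2(\ell-1+\kappa^2)/2)$. Rescaling $\theta$ gives
\begin{equation}\label{eq:cosh}
\E\cosh(\theta\delta_\ell)\le\exp\Bigl(\frac{\theta^2\kappa^2}{2\ell}\Bigr).
\end{equation}
Letting $\theta\to0$ shows that $\E\delta_\ell^2\le\kappa^2/\ell$. Thus $\E|D(a_\ell)-\rho|\le\kappa^2/\sqrt\ell$, and summing over $\ell$ proves the first claim.

Because $P$ is $1$-Lipschitz, the error of the returned estimate is at most $|\delta_{n+1}|$. Markov's inequality and \eqref{eq:cosh} with $\theta=n\eta/\kappa^2$ give $\Prob(|\delta_{n+1}|>\eta)\le2\exp(-n\eta^2/(2\kappa^2))$. \qed

\section{Proof of Lemma~\ref{lem:track}}\label{app:track}

After the repairs, every queue lies in $\{1,\dots,B-1\}$. So the sampled matching can be carried out. A regular slot changes each queue by at most one, which proves the first claim. Now fix a type $v$ and drop its index.

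\paragraph{A Lyapunov function.}
For real $y\in[0,B]$, with $b$ as in \eqref{eq:g}, define
\[
\omega(y)=\Bigl(\frac{2y}B-1\Bigr)b(y)^{-s},\qquad W(y)=\int_{B/2}^y\omega(z)\,dz .
\]
Then $|\omega|\le1$ and $0\le W\le B/2$. Since $B\ge2K$, we have $b\le B$. The function $\omega$ is continuous, and for $y\ne B/2$,
\[
0\le\omega'(y)=\frac2B\,b(y)^{-s}+s\Bigl|\frac{2y}B-1\Bigr|b(y)^{-1-s}\le3b(y)^{-1-s}.
\]
Within distance one of $y$, the function $b$ is at least $b(y)/2$. So for $1\le y\le B-1$ and $\zeta\in\{-1,0,1\}$,
\begin{equation}\label{eq:W}
W(y+\zeta)\le W(y)+\omega(y)\zeta+6b(y)^{-1-s}|\zeta| .
\end{equation}
A repair of this queue lowers $W$ by
\begin{equation}\label{eq:repair}
W(0)-W(1)=W(B)-W(B-1)\ge\frac{1-2/B}{K+1}\ge\frac1{4K}.
\end{equation}

\paragraph{Drift in a regular slot.}
Condition on the history before the slot. Let $y$ be the queue length and $a$ the current control, and write $b=b(y)$. Put
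\[
\nu=a(1-a),\qquad e=D(a)-\rho,\qquad u=D(a+g(y)\nu)-D(a).
\]
By \eqref{eq:bilip} and \eqref{eq:g},
\begin{equation}\label{eq:u}
\omega(y)u\le0,\qquad\frac{K\nu}{\kappa b}\le|u|\le\frac{\kappa K\nu}{b}\le\kappa\nu,\qquad D(a)(1-D(a))\le\kappa^2\nu .
\end{equation}
The change $\zeta$ in the queue is the difference of two independent Bernoulli variables, with means $\bar\lambda=D(a)+u/2$ and $\rho$. Hence $\E\zeta=e+u/2$. The expression $\bar\lambda+\rho-2\bar\lambda\rho$ is $1$-Lipschitz in each variable, so
\[
\E|\zeta|=\bar\lambda+\rho-2\bar\lambda\rho\le2D(a)(1-D(a))+\frac{|u|}2+|e|\le\frac52\kappa^2\nu+|e| .
\]
Substitute these into \eqref{eq:W}, and use \eqref{eq:u} and $K=64\kappa^3$:
\[
\E W(y+\zeta)-W(y)\le\nu b^{-1-s}\Bigl(15\kappa^2-32\kappa^2\Bigl|\frac{2y}B-1\Bigr|\Bigr)+7|e| .
\]
If $|2y/B-1|\ge1/2$, the factor in parentheses is at most $-1$. Otherwise it is at most $16\kappa^2-1$, and $b\ge B/4$. Since $\nu\le1/4$, in both cases
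\begin{equation}\label{eq:drift}
\E W(y+\zeta)-W(y)\le-\nu b^{-1-s}+64\kappa^2B^{-1-s}+7|e| .
\end{equation}

\paragraph{Summing the drift.}
Let $\chi_\ell$ indicate that the $\ell$th regular slot occurs by time $T$. It is determined before that slot, and $N=\sum_\ell\chi_\ell$. Let $R_v$ be the number of repairs of queue $v$ in this call that occur by time $T$. Telescope $W$ using \eqref{eq:repair} and \eqref{eq:drift}, and apply Lemma~\ref{lem:rm}:
\[
\E\sum_\ell\chi_\ell\nu_\ell b_\ell^{-1-s}+\frac{\E R_v}{4K}\le\frac B2+\frac{64\kappa^2\,\E N}{B^{1+s}}+14\kappa^2\sqrt n .
\]
We have $B\le C\sqrt n$. Moreover, either $B=q$, or $B\ge\sqrt{\min\{n,T\}}$ and then $N/B^{1+s}\le\sqrt n$. With $\Xi=\sqrt n+\E N/q^{1+s}$, we conclude that
\begin{equation}\label{eq:xi}
\E\sum_\ell\chi_\ell\nu_\ell b_\ell^{-1-s}\le C\Xi,\qquad\E R_v\le C\Xi .
\end{equation}

\paragraph{From drift to regret.}
Let $\lambda_\ell$ be the arrival rate in the $\ell$th regular slot. It equals either $\rho+e_\ell$ or $\rho+e_\ell+u_\ell$. By \eqref{eq:u},
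\[
|\lambda_\ell-\rho|^{1+s}\le2|e_\ell|+2(\kappa K)^2\nu_\ell b_\ell^{-1-s}.
\]
So Lemma~\ref{lem:rm} and \eqref{eq:xi} give $\E\sum_\ell\chi_\ell|\lambda_\ell-\rho|^{1+s}\le C\Xi$.

For the linear term in \eqref{eq:taylor}, note that the queue stays in $[0,B]$ and changes only through regular slots and its own repairs. Hence $|\sum_\ell\chi_\ell\zeta_\ell|\le B+R_v$, and
\[
\Bigl|\E\sum_\ell\chi_\ell(\lambda_\ell-\rho)\Bigr|=\Bigl|\E\sum_\ell\chi_\ell\zeta_\ell\Bigr|\le C\Xi .
\]
Now \eqref{eq:taylor} yields $\E\sum_\ell\chi_\ell(r_v(\rho_v)-r_v(\lambda_\ell))\le C\Xi$. Summing over $v$, the regular slots have expected regret at most $(f^*-f(x))\E N+Cd\,\Xi$. Each repair slot has regret at most $d$, so the repairs add at most $d\sum_v\E R_v\le Cd^2\Xi$. \qed

\section{Proof of Lemma~\ref{lem:elim}}\label{app:elim}

Write $\epsilon=\epsilon_k$ and $\tau=\tau_k$.

\paragraph{Trimming.}
Suppose $\cX_k$ is nonempty, compact and convex. For $x\in\cX_k$ put
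\[
x'=(1-2d\tau)x+\tau\sum_v(x^{v,0}+x^{v,1}).
\]
This is a convex combination of points of $\cX_k$ that puts weight $\tau$ on a minimizer and on a maximizer of each $\rho_v$. So $x'\in\cY_k$. Thus $\cY_k$ is nonempty, compact and convex. The same is true of $\cX_{k-1}$, because $\hat f$ is concave and continuous. This proves the first claim by induction.

Now assume that $\cX_k$ is good. Concavity gives $f(x')\ge f(x)-2d\tau\epsilon=f(x)-2^{-k-1}\epsilon_0$. By \eqref{eq:good},
\begin{equation}\label{eq:trim}
\max_{\cY_k}f\ge f^*-2^{-k}\epsilon_0\ge f^*-\epsilon/4 .
\end{equation}

\paragraph{Each summand is nearly affine.}
Fix $v$. For $w\in\cV$ and $z\in[0,1]$ define
\[
\phi_w(z)=r_w(\rho_w(x^{v,z}))-(1-z)\,r_w(\rho_w(x^{v,0}))-z\,r_w(\rho_w(x^{v,1})).
\]
Each $\phi_w$ is concave and nonnegative. Their sum is $f(x^{v,z})-(1-z)f(x^{v,0})-zf(x^{v,1})$, which is at most $\epsilon$ by \eqref{eq:good}. Hence $0\le\phi_v\le\epsilon$ on $[0,1]$.

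Consecutive points $z'<z''$ of $\cZ_k$ satisfy $z''-z'\le\beta\min\{z',1-z''\}$. For $z\in[z',z'']$, concavity gives
\[
\phi_v(z)-\phi_v(z')\le(z-z')\frac\epsilon{z'}\le\beta\epsilon,\qquad\phi_v(z)-\phi_v(z'')\le(z''-z)\frac\epsilon{1-z''}\le\beta\epsilon .
\]
So on $[\tau,1-\tau]$, the function $\phi_v$ exceeds its linear interpolant on $\cZ_k$ by at most $\beta\epsilon$. The same holds for $z\mapsto r_v(\rho_v^z)$, which differs from $\phi_v$ by an affine function.

\paragraph{Elimination.}
Assume also that phase $k$ is successful. Then $r_v+\beta\epsilon$ is a concave majorant of the data, so $\hat r_v\le r_v+\beta\epsilon$. On the other hand, $\hat r_v$ is concave and is at least $r_v-\beta\epsilon$ at the grid points. By the interpolation bound, $\hat r_v\ge r_v-2\beta\epsilon$ on its whole domain. Summing over $v$ and using $\beta=1/(24d)$,
\[
-\epsilon/12\le\hat f-f\le\epsilon/24\qquad\text{on }\cY_k .
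\]
The oscillation of $\hat f-f$ on $\cY_k$ is thus at most $\epsilon/8$. It follows that every maximizer of $f$ over $\cY_k$ belongs to $\cX_{k-1}$, and that every $x\in\cX_{k-1}$ has $f(x)\ge\max_{\cY_k}f-\epsilon/4$. With \eqref{eq:trim}, we obtain
\[
\max_{\cX_{k-1}}f\ge f^*-2^{-k}\epsilon_0,\qquad\min_{\cX_{k-1}}f\ge f^*-\epsilon/2=f^*-\epsilon_{k-1}.
\]
So $\cX_{k-1}$ is good. \qed

\end{document}
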